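\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remarks}[theorem]{Remarks}
\newenvironment{proof}{{\it Proof.}}{\hfill$\diamondsuit$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Nor}{\operatorname{Nor}}
\newcommand{\Isom}{\operatorname{Isom}}

\begin{document}

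\title{On Lorentz dynamics: From one nilpotent element to a warped product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Arouche, Deffaf and Zeghib on
isometric actions of semisimple Lie groups. It says that near a non-proper
orbit of Lorentz type, the manifold is finitely covered by a warped product
of a Riemannian manifold and a Lorentz space of constant curvature. The
proof rests on linear algebra around a single nilpotent element of the
isotropy algebra.
\end{abstract}

\section{Introduction}

We start from the main result of Arouche, Deffaf and Zeghib
\cite[Theorem 1.5 and Corollary 1.6]{ADZ}, which describes a Lorentz
manifold around a non-proper orbit of a semisimple group. Given
pseudo-Riemannian manifolds $(L,g_L)$, $(N_1,m)$ and a positive function
$w$ on $L$, we write $L\times_wN_1$ for $L\times N_1$ with the metric
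$g_L\oplus w\,m$.

\begin{theorem}\label{main}
Let $G$ be a connected semisimple Lie group with finite center and with no
factor locally isomorphic to $SL(2,\R)$. Let $G$ act isometrically and
locally faithfully on a connected Lorentz manifold $M$, and let $N=Gx$ be
an orbit of Lorentz type with non-compact isotropy.

Then $G$ is finitely covered by the product $G_1\times G_2$ of two
connected normal subgroups, and some $G$-invariant open neighborhood $U$
of $N$ has a finite, equivariant, isometric covering
$$L\times_wN_1\longrightarrow U,$$
with $L$ Riemannian and $N_1$ Lorentz of dimension $d\geq3$, such that:
\begin{enumerate}
\item[(i)] $G_1$ acts only on $N_1$, and transitively. $G_2$ acts only on
$L$, and preserves $w$.
\item[(ii)] $N_1$ has constant non-zero curvature. $G_1$ is a finite cover
of $\Isom^0(N_1)$, and is locally isomorphic to $O(1,d)$ or $O(2,d-1)$.
\item[(iii)] $G_2$ acts properly on $U$, with spacelike orbits.
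\item[(iv)] If the isotropy group of $x$ acts trivially on $(T_xN)^\perp$,
then, after shrinking $U$, the $G_2$-orbits have constant dimension and the
Lorentz quotient $U/G_2$ is itself a warped product, whose fibers are the
$G_1$-orbits and have constant curvature.
\end{enumerate}
\end{theorem}

The proof in \cite{ADZ} goes through the totally geodesic lightlike
hypersurfaces of \cite{Ze}, the description of the subgroups of $O(1,n)$
preserving no isotropic line \cite{BZ}, and the integrability of two
distributions. It treats first the case of an irreducible isotropy, then
the transitive case, and then adapts these to a general action. The sequel
\cite{DMZ} takes the theorem as an input. There is also an algebraic
treatment of the homogeneous spaces of $SO(1,n)$ and $SO(2,n)$, due to
Witte \cite{Wi}, by a case analysis on roots and parabolic subgroups.

Our aim is a direct proof that needs none of these results. We use only
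textbook material: the $KAK$ decomposition, the Jacobson--Morozov theorem,
complete reducibility, the basic properties of Killing fields and, for
(iv) alone, the slice theorem.

\begin{remarks}\label{rem}{\em ${}$

1) If $G$ is simple, then $G_2$ is trivial. If $G$ is transitive on $M$,
then $G_2$ is transitive on $L$, so $w$ is constant and the product is
direct. This is the product decomposition of \cite[Theorem 3.1]{ADZ}.

2) Items (i) and (ii) correspond to the form of the theorem quoted in
\cite[Theorem 2.2]{DMZ}. The preprint version of \cite{ADZ} states the
conclusion of (iv) with no hypothesis on $(T_xN)^\perp$ and with no
covering of $U$. Taken literally, this is too strong. Let $n\geq3$ and let
$dS_n$ be de Sitter space. For $SO^0(1,n)\times SO(3)$ acting on
$dS_n\times\R^3$, the $SO(3)$-orbits do not have constant dimension near
$dS_n\times\{0\}$. For $SO^0(1,n)$ acting on the quotient of
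$dS_n\times\R$ by $(p,t)\mapsto(-p,-t)$, the orbit $\{t=0\}$ is one-sided,
so it is not a fiber of a product. What is true in general, by (i), is that
$(L\times_wN_1)/G_2=(L/G_2)\times_wN_1$, where the orbit space $L/G_2$ may
be singular.

3) Local faithfulness is implicit in \cite{ADZ}. Without it, one could
make any isotropy non-compact by adding a factor that acts trivially.
}\end{remarks}

\subsection{Nilpotent elements versus geodesic hypersurfaces}

An element $X$ of a semisimple Lie algebra is called {\bf nilpotent} if
$\ad X$ is. The following algebraic statement takes the place of the
geodesic hypersurfaces. For a non-degenerate subspace $E$ of a Lorentz
vector space $V$, we regard $\so(E)$ as the subalgebra of $\so(V)$ that
kills $E^\perp$.

\begin{theorem}\label{algebra}
Let $\g$ be a real semisimple Lie algebra, and $\h$ a subalgebra which acts
faithfully on $V=\g/\h$ and preserves a Lorentz scalar product, so that
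$\h\subset\so(V)$. Suppose that $\h$ contains a non-zero nilpotent element
of $\g$.

Then $\g$ has an ideal $\g_1$ whose image $E$ in $V$ is a Lorentz subspace
of dimension $\geq3$, and such that $\g_1\cap\h=\so(E)$.
\end{theorem}

The main point is that $\h$ cannot preserve an isotropic line. If it did,
the Killing form would be non-positive on $\h$, by a trace computation. But
the semisimple element of a Jacobson--Morozov triple can be corrected into
an element of $\h$ without changing its Killing norm, which is positive
(Lemma \ref{line}).

This correction is the new step. The trace computation is the one made for
degenerate orbits in \cite[Lemma 3.1]{DMZ}. Jacobson--Morozov triples are
used for related purposes in \cite{Wi} and \cite[\S4]{DMZ}, and the role of
the image of $(\ad X)^2$ appears in \cite[\S2]{Wi}. Lemma \ref{so} is a
special case of results of \cite{DO,BZ}; the nilpotent element reduces it
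to a computation of a few lines.

\subsection{From non-proper actions to nilpotent elements}

The nilpotent element is supplied by an argument of Kowalsky \cite{Ko}, in
the form given to it in \cite[Theorem 1.8]{ADZ}. We include the proof, for
which we claim no novelty.

\begin{proposition}\label{kowalsky}
Let $G$ be a connected semisimple Lie group with finite center, acting
isometrically and non-properly on a manifold $M$. Suppose either that $M$
is Riemannian, or that $M$ is Lorentz and $\g$ has no ideal isomorphic to
$\mathfrak{sl}(2,\R)$. Then the isotropy algebra of some point contains a
non-zero nilpotent element.
\end{proposition}

The hypothesis on $SL(2,\R)$ is used nowhere else. Our proof therefore
gives a little more: {\em Theorem \ref{main} remains true in the presence
of $SL(2,\R)$ factors, provided the isotropy algebra of $x$ contains a
non-zero nilpotent element.}

\section{Proof of Theorem \ref{algebra}}\label{section.algebra}

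Let $B$ be the Killing form of $\g$, and let $X\in\h$ be non-zero and
nilpotent.

\subsection{Null rotations}

We identify $\so(V)$ with $\Lambda^2V$ by
$(a\wedge b)v=\langle b,v\rangle a-\langle a,v\rangle b$. Then
$[W,a\wedge b]=Wa\wedge b+a\wedge Wb$ for $W\in\so(V)$.

As an endomorphism of $V$, the element $X$ is non-zero and nilpotent. Hence
$\ker X\cap\im X$ is non-zero. It is totally isotropic, because
$\ker X=(\im X)^\perp$, so it is an isotropic line $\R\ell$, the {\bf axis}
of $X$. On the Euclidean space $\ell^\perp/\R\ell$, the map induced by $X$
is skew and nilpotent, hence zero. So, after rescaling $\ell$, we have
$X=\ell\wedge e$ with $e$ a unit vector of $\ell^\perp$. In particular
$X^2v=-\langle\ell,v\rangle\ell$, and
\begin{equation}\label{square}
\ker X\cap\im X=\im X^2 .
\end{equation}
For any $W\in\so(V)$, we have $Xe=\ell$, $XW\ell=\langle W\ell,e\rangle\ell$
and $XWe=\langle W\ell,e\rangle e$. Bracketing $X$ with
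$[X,W]=-W\ell\wedge e-\ell\wedge We$ thus gives
\begin{equation}\label{identity}
(\ad X)^2W=\ell\wedge W\ell-2\langle W\ell,e\rangle X .
\end{equation}

\subsection{The axis is not invariant}

\begin{lemma}\label{line}
The algebra $\h$ does not preserve $\R\ell$.
\end{lemma}

\begin{proof}
Suppose that $\h$ lies in the stabilizer $\p$ of $\R\ell$ in $\so(V)$.

$\bullet$ {\em $B$ is non-positive on $\h$.} Let $W\in\h$, with
$W\ell=\lambda\ell$. The eigenvalues of $W$ have real part $\lambda$ on
$\R\ell$, $0$ on $\ell^\perp/\R\ell$, and $-\lambda$ on $V/\ell^\perp$.
Those of $\ad W$ have real part $\lambda$ on the ideal
$\uu=\ell\wedge\ell^\perp$ of $\p$, and $0$ on
$\p/\uu\cong\R\oplus\so(\ell^\perp/\R\ell)$. Adding the traces on $\h$ and
on $\g/\h$, we get
$$0=\tr(\ad_\g W)=\lambda\dim(\h\cap\uu).$$
Since $X\in\h\cap\uu$, this forces $\lambda=0$. All the eigenvalues of
$\ad_\g W$ are then purely imaginary, so $B(W,W)\leq0$.

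$\bullet$ {\em $B$ is positive somewhere on $\h$.} By the
Jacobson--Morozov theorem \cite[Ch.~III, Theorem 17]{Ja}, there are
$A,Y\in\g$ with
$$[A,X]=2X,\qquad[A,Y]=-2Y,\qquad[X,Y]=A .$$
The eigenvalues of $\ad A$ are integers, not all zero, so $B(A,A)>0$.

The class of $A$ in $V$ lies in $\im X$, since $A=[X,Y]$, and in $\ker X$,
since $[X,A]=-2X\in\h$. By (\ref{square}) it lies in $\im X^2$. In other
words,
$$A=W+T,\qquad\mbox{with }W\in\h\mbox{ and }T\in(\ad X)^2\g .$$
The operator $(\ad X)^2$ kills $A$. It also kills $W$, by
(\ref{identity}), because $W\ell\in\R\ell$. This operator is
$B$-symmetric, so its image is $B$-orthogonal to its kernel. Thus
$B(T,A)=B(T,W)=0$, and
$$B(W,W)=B(W,A)=B(A,A)>0 .$$
This contradicts the first point.
\end{proof}

\subsection{The isotropy algebra}

\begin{lemma}\label{so}
There is a Lorentz subspace $E\subset V$ of dimension $\geq3$ such that
$\so(E)\subset\h\subset\so(E)\oplus\so(E^\perp)$.
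\end{lemma}

\begin{proof}
By Lemma \ref{line}, some element of $\exp\h$ moves $\R\ell$. So $\h$
contains a conjugate $X'$ of $X$ with a different axis $\R\ell'$. Normalize
$\langle\ell,\ell'\rangle=1$, put $F=\{\ell,\ell'\}^\perp$, and consider
the non-zero subspaces
$$D=\{v\in F:\ell\wedge v\in\h\},\qquad D'=\{v\in F:\ell'\wedge v\in\h\}.$$
For $W\in\h$, formula (\ref{identity}) shows that $\ell\wedge W\ell\in\h$.
Moreover $W\ell\in\ell^\perp=\R\ell\oplus F$. The same applies to $X'$,
hence
\begin{equation}\label{inclusion}
\h\,\ell\subset\R\ell\oplus D,\qquad\h\,\ell'\subset\R\ell'\oplus D'.
\end{equation}
For $v\in F$ we have $(\ell'\wedge v)\ell=(\ell\wedge v)\ell'=-v$, so
(\ref{inclusion}) gives $D=D'$. Let $E=\R\ell\oplus\R\ell'\oplus D$. For
$v,v'\in D$, the algebra $\h$ contains
$$[\ell\wedge v,\ell'\wedge v']=\langle v,v'\rangle\,\ell'\wedge\ell-v\wedge v'.$$
So it contains $\ell'\wedge\ell$ (take $v=v'$), then $\Lambda^2D$, and
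therefore all of $\so(E)$.

Finally, $\h$ preserves $E$. It sends $\ell$ and $\ell'$ into $E$ by
(\ref{inclusion}), and for $W\in\h$ and $v\in D$,
$$Wv=-[W,\ell\wedge v]\,\ell'-(\ell\wedge v)W\ell'\in E .$$
\end{proof}

\subsection{End of the proof}\label{ideal}

Put $\s=\so(E)$. As $\dim E\geq3$, this algebra is simple and non-compact,
and the endomorphisms of $E$ commuting with it are the scalars.
Equivalently, the $\s$-invariant bilinear forms on $E$ are the multiples of
the Lorentz product.

By Lemma \ref{so}, we have $\h=\s\oplus(\text{trivial})$ and
$\g/\h=E\oplus(\text{trivial})$ as $\s$-modules. By complete reducibility,
$\g=\g_1\oplus\mathfrak{z}$, where $\mathfrak{z}$ is the centralizer of
$\s$ and $\g_1=[\s,\g]$. Moreover $\g_1\cap\h=\s$, and $\g_1$ projects onto
$E$. It remains to see that $\g_1$ is an ideal.

The subspaces $\g_1$ and $\mathfrak{z}$ are $B$-orthogonal, so $B$ is
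non-degenerate on $\g_1$. It is also non-degenerate on $\s$, by Cartan's
criterion. Hence
$$\g_1=\s\oplus\e,\qquad\e=\g_1\cap\s^{\perp_B}\cong E,$$
and $B$ is non-degenerate on $\e$. Let $Z\in\mathfrak{z}$. The operator
$\ad Z$ kills $\s$, preserves $\g_1$ and is $B$-skew, so it preserves $\e$.
There it commutes with $\s$, so it is a scalar, and a skew scalar is zero.
Thus $[\mathfrak{z},\g_1]=0$. The subalgebra $\mathfrak{z}$ is therefore an
ideal, and so is its $B$-orthogonal complement $\g_1$.
\hfill$\diamondsuit$

\section{Proof of Proposition \ref{kowalsky}}

Write $Y_y$ for the value at $y\in M$ of the Killing field defined by
$Y\in\g$. The Gauss form $q_y(Y,Z)=\langle Y_y,Z_y\rangle$ satisfies
$$q_{gy}(\Ad_gY,\Ad_gZ)=q_y(Y,Z).$$

Non-properness gives a convergent sequence $(y_j)$ in $M$, and $(g_j)$
tending to infinity in $G$, such that $g_jy_j$ converges to a point $y$.
Write $G=K\exp(\mathfrak{a})K$, with $\mathfrak{a}$ a maximal $\R$-split
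abelian subalgebra; the group $K$ is compact because the center is finite
\cite[Ch.~VII]{Kn}. After extracting a subsequence and absorbing the
$K$-components into $y_j$ and $y$, we may assume that $g_j=\exp H_j$, with
$H_j\in\mathfrak{a}$, $|H_j|\to\infty$ and $H_j/|H_j|\to H\neq0$.

Let $\n^\pm$ be the sum of the root spaces $\g_\alpha$ with
$\pm\alpha(H)>0$. These two spaces are non-zero, have the same dimension,
and consist of nilpotent elements. For $Y\in\g_\alpha$ and $Z\in\g_\beta$
in $\n^+$,
$$q_y(Y,Z)=\lim q_{g_jy_j}(Y,Z)=\lim e^{-(\alpha+\beta)(H_j)}q_{y_j}(Y,Z)=0 .$$
So the image of $\n^+$ in $T_yM$ is totally isotropic. In the Riemannian
case it is zero, and we are done. In the Lorentz case it has dimension
$\leq1$, and we are done unless $\dim\n^\pm=1$. But then
$\n^-\oplus[\n^-,\n^+]\oplus\n^+$ is normalized by $\n^\pm$ and by the
centralizer of $H$. It is thus a non-compact ideal of dimension $3$, that
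is, $\mathfrak{sl}(2,\R)$, which was excluded.
\hfill$\diamondsuit$

\section{Proof of Theorem \ref{main}}

\subsection{The splitting of $G$}

A Killing field vanishing at a point is linear in normal coordinates
there. On a connected manifold, it is zero as soon as its linear part is
\cite[Ch.~9]{ON}. This has the following consequence.

\begin{fact}\label{kernel}
Let a connected semisimple group $G$ act isometrically and locally
faithfully on a connected pseudo-Riemannian manifold. Let $O=Gy$ be an
orbit such that $(T_yO)^\perp$ is positive definite, and let $\kk$ be the
kernel of the action of the isotropy algebra $\g_y$ on $T_yO$. Then $\kk$
is an ideal of $\g$ containing no non-zero nilpotent element.
\end{fact}

\begin{proof}
The orbit $O$ is non-degenerate, so $\kk$ is the kernel of the action of
$\g$ on $O$. It is therefore an ideal, and hence semisimple. It embeds in
$\so((T_yO)^\perp)$, so it is compact.
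\end{proof}

The action of $G$ on the Lorentz manifold $N$ is transitive and non-proper.
By Proposition \ref{kowalsky} applied to $N$, the algebra $\g_x$ contains a
non-zero nilpotent element $X$. Write $\g=\kk\oplus\g'$, where $\kk$ is
given by Fact \ref{kernel} for $O=N$, and $\g'$ is the complementary ideal.
The component of $X$ in $\kk$ is nilpotent, hence zero. So Theorem
\ref{algebra} applies to $\g'$ and $\h=\g_x\cap\g'$, with $V=T_xN$. It
gives an ideal $\g_1$ of $\g$, whose values at $x$ form a Lorentz space $E$
of dimension $d\geq3$, with $\s=\g_1\cap\g_x\cong\so(E)$.

Let $\g_2$ be the ideal of $\g$ complementary to $\g_1$, and let $G_1$,
$G_2$, $S$ be the connected subgroups with Lie algebras $\g_1$, $\g_2$,
$\s$. The groups $G_1$ and $G_2$ commute. Their centers and their
intersection are central in $G$, hence finite, and $G_1\times G_2\to G$ is
a finite cover. The group $S$ is the identity component of the stabilizer
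of $x$ in $G_1$. We set $N_1=G_1/S$, with the invariant Lorentz metric $m$
defined by $q_x$ on $\g_1/\s\cong E$.

\subsection{Warped product}

Near each of its points $y$, the fixed set $\Fix(S)\subset M$ is the image
under $\exp_y$ of the space of $S$-fixed vectors of $T_yM$. Let $\Sigma$ be
the open subset of $\Fix(S)$ where $q_y$ induces a Lorentz scalar product
on $\g_1/\s$. Equivalently, $y\in\Sigma$ when the orbit $G_1y$ is Lorentz
and $S$ is the identity component of the stabilizer of $y$ in $G_1$. We
define $L$ to be the connected component of $x$ in $\Sigma$.

$\bullet$ {\em The metric.} Let $y\in L$. The $S$-module
$T_y(G_1y)\cong E$ has no non-zero fixed vector. Its orthogonal complement
is Euclidean, so $S$, which is simple and non-compact, acts trivially on
it. Therefore
$$T_yL=T_y(G_1y)^\perp ,$$
and the induced metric $g_L$ on $L$ is Riemannian. The form $q_y$ on
$\g_1/\s$ is $S$-invariant, so it equals $w(y)\,q_x$. The function $w$ is
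smooth and nowhere zero on $L$, and $w(x)=1$, so $w>0$. Consider the
$G_1$-equivariant map
$$\Psi:L\times N_1\to M,\qquad(y,gS)\mapsto gy .$$
We have just seen that it pulls back the metric of $M$ to $g_L\oplus w\,m$
at the points $(y,S)$. By equivariance, it does so everywhere. As the
dimensions agree, $\Psi$ is a local isometry from $L\times_wN_1$ onto an
open set $U$.

The group $G_2$ commutes with $G_1$ and is connected, so it preserves
$\Sigma$, $L$ and $w$. Thus $\Psi$ is $G_1\times G_2$-equivariant, and $U$
is a $G$-invariant neighborhood of $N$.

$\bullet$ {\em The covering.} Let $\Nor(S)$ be the normalizer of $S$ in
$G_1$. It preserves $\s$ and $B$, so it acts by Lorentz transformations on
the space $\e\cong E$ of \S\ref{ideal}. An element acting trivially on
$\e$ acts trivially on $\s$ as well, since $\s$ is faithful on $\e$; such
an element is central. The image of $S$ is $SO^0(E)$, which has index $4$
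in $O(E)$. Hence $\Nor(S)/S$ is finite.

The group $\Nor(S)/S$ acts on $\Sigma$. Let $\Gamma$ be the stabilizer of
the component $L$. It acts freely on $L\times N_1$ by
$\gamma(y,gS)=(\gamma y,g\gamma^{-1}S)$, isometrically on each factor, and
it preserves $\Psi$, hence also $w$. Conversely, suppose that $gy=g'y'$,
with $y,y'\in L$ and $g,g'\in G_1$. Then $\gamma=g'^{-1}g$ sends $y$ to
$y'$, so it conjugates the identity components of their stabilizers, which
are both $S$. Thus $\gamma\in\Nor(S)$, $\gamma L=L$, and
$(y',g'S)=\gamma(y,gS)$. The fibers of $\Psi$ are therefore the
$\Gamma$-orbits, and
$$U=(L\times_wN_1)/\Gamma .$$
This gives the finite covering, together with (i).

\subsection{End of the proof}

$\bullet$ {\em Proof of (ii).} The group $SO^0(E)$ is transitive on the
Lorentz planes of $E$, so these planes all have the same sectional
curvature $c$ in $N_1$. The identity
$\langle R(u,v)v,u\rangle=c\,(\langle u,u\rangle\langle v,v\rangle-\langle u,v\rangle^2)$
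is polynomial and holds on an open set of pairs $(u,v)$, hence on all of
$E\times E$. By homogeneity, $N_1$ has constant curvature $c$.

The algebra $\g_1$ acts faithfully on $N_1$, since $\s$ is faithful on $E$.
Its dimension is $d(d+1)/2$, the largest possible for an algebra of Killing
fields. So $G_1\to\Isom^0(N_1)$ is onto, with central and hence finite
kernel, and $\g_1$ is the full Killing algebra of the model space of
curvature $c$. This is $\so(1,d)$ if $c>0$ and $\so(2,d-1)$ if $c<0$. The
case $c=0$ does not occur, as the Poincar\'e algebra is not semisimple.

$\bullet$ {\em Proof of (iii).} The orbits of $G_2$ lie in
$G_1$-translates of $L$, so they are spacelike. The action of $G_2$ on $L$
is locally faithful, because an element of $\g_2$ vanishing on $L$ vanishes
on the open set $U=G_1L$. Suppose that this action is not proper. By
Proposition \ref{kowalsky}, some non-zero nilpotent element of $\g_2$
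vanishes at a point $y\in L$. Its action on the Euclidean space
$T_y(G_2y)$ is skew and nilpotent, hence zero. This contradicts Fact
\ref{kernel}, applied in $L$. So $G_2$ acts properly on $L$, hence on
$L\times N_1$, and hence on the finite quotient $U$.

$\bullet$ {\em Proof of (iv).} The group $P=G_2\times\Gamma$ acts properly
and isometrically on $L$. The normal space of $Px$ in $L$ at $x$ is
$(T_xN)^\perp$. The stabilizer $P_x$ acts on it through elements of $G$
fixing $x$, hence trivially. By the slice theorem \cite{Pa}, the orbit $Px$
has an invariant neighborhood $L'$ in $L$ which is equivariantly
diffeomorphic to $\Delta\times P/P_x$, where $\Delta$ is a ball with
trivial action. In particular the $G_2$-orbits in $L'$ have constant
dimension, and $g_L$ and $w$ descend to $\Delta=L'/P$. Replace $U$ by
$\Psi(L'\times N_1)$, and let $\Gamma_0$ be the projection of $P_x$ to
$\Gamma$. Then
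$$U/G_2=(L'\times_wN_1)/P=\Delta\times_w(N_1/\Gamma_0),$$
and the fibers of this warped product are the $G_1$-orbits. The proof of
Theorem \ref{main} is complete.
\hfill$\diamondsuit$

\end{document}
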